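\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ph}{ph}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The limit laws of finite-volume spectral shift functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

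\begin{abstract}
We determine all limit distributions of the spectral shift function of a non-negative, compactly supported perturbation of a Schr\"odinger operator that is confined to growing bounded domains. The background potential is an arbitrary potential of Kato type. In dimensions $d\ge2$, a family of distributions occurs for some choice of boundary conditions if and only if, at almost every energy, its tail probabilities majorize the normalized scattering phase shifts. It follows that the finite-volume functions converge in mean off the absolutely continuous spectrum, and that for all but countably many coupling constants they diverge almost everywhere on the part of it that the perturbation sees. For Dirichlet cubes and compactly supported backgrounds we compute the limit distribution at every positive energy, for centered cubes if $d\ge3$ and for irrationally placed cubes if $d\ge2$. Without background, the latter have the largest fluctuations possible. These results answer the question of the large-volume behavior studied by Kirsch and by Hislop and M\"uller.
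\end{abstract}

\maketitle

\section{Statement of the Problem and Results}

Confine a quantum particle to a bounded region and switch on a repulsive potential $V$. Some eigenvalues move upward across a given energy $E$. Their number is the finite-volume spectral shift function (SSF) at $E$. Its infinite-volume counterpart is a basic object of scattering theory \cite{Yaf92}. We ask how the two are related when the region grows and $V$ stays fixed.

Let $H_0:=-\Delta+V_0$ and $H_1:=H_0+V$ on $L^2(\R^d)$, with real potentials such that
\begin{equation}\label{ass}\tag{$\star$}
\begin{gathered}
\max\{0,V_0\}\in\mathcal K_{\rm loc}(\R^d),\qquad \max\{0,-V_0\}\in\mathcal K(\R^d),\\
0\le V\in L^\infty(\R^d),\qquad \supp V\text{ compact}.
\end{gathered}
\end{equation}
Here $\mathcal K$ is the Kato class \cite{Sim82}. We write $\xi$ for the SSF of the pair $(H_1,H_0)$.

For a bounded open set $\Omega\supset\supp V$, let $S_\Omega$ be the restriction of $H_0$ to the functions in its domain with compact support in $\Omega$. A \emph{container} on $\Omega$ is a self-adjoint extension of $S_\Omega$ in $L^2(\Omega)$ that is bounded below and has compact resolvent. Dirichlet conditions on any $\Omega$ give examples, as do Neumann or periodic conditions on cubes. A sequence of containers $H^{(n)}$ on $\Omega_n$ is \emph{exhausting} if every ball lies in $\Omega_n$ for all large $n$. Its SSFs are
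\[
\xi_n(E):=\tr 1_{(-\infty,E]}(H^{(n)})-\tr 1_{(-\infty,E]}(H^{(n)}+V)\in\N_0 .
\]
For Dirichlet conditions on $\Lambda_L:=(-L/2,L/2)^d$ we write $\xi_L$. The following two results are our point of departure.

\begin{theorem}[\cite{Kir87}]\label{kirsch}
Let $d\ge2$, $V_0=0$ and $V\ne0$. Then $\sup_{L}\xi_L(E)=\infty$ for every $E>0$.
\end{theorem}

\begin{theorem}[\cite{HiMu10}]\label{hm}
Under \eqref{ass}, $\int_I\xi_L\,dE\to\int_I\xi\,dE$ as $L\to\infty$ for every bounded interval $I$.
\end{theorem}

Kirsch's proof uses the degenerate spectrum of the cube. Hislop and M\"uller stress that little is known for $V_0\ne0$, and they raise the possibility of convergence almost everywhere along sequences of lengths. Convergence after averaging was also studied in \cite{GeKo95}, and for $d=1$ in \cite{BoMa12,GeNi12}. Integral bounds were proved in \cite{HKNSV06}. As noted in \cite{GeNi12}, the integer-valued functions $\xi_n$ cannot converge pointwise where $\xi$ is continuous and not constant. It is therefore their distribution that has to be found.

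We call a measurable family $(\nu_E)_{E\in\R}$ of probability measures on $\N_0$ the \emph{limit law} of $(\xi_n)$ if
\begin{equation}\label{law}
\lim_{n\to\infty}\big|\{E\in I:\xi_n(E)=k\}\big|=\int_I\nu_E(\{k\})\,dE
\end{equation}
for all $k\in\N_0$ and all bounded intervals $I$. The same then holds for bounded Borel sets.

To describe the answer, let $F(z):=V^{1/2}(H_0-z)^{-1}V^{1/2}$. For almost every $E$ the limit $F(E+i0)=A(E)+iB(E)$ exists, with $A(E)$ compact and self-adjoint and $B(E)\ge0$ of trace class; see the Appendix. Let $n_-$ denote the number of negative eigenvalues, and let $X$ be a standard Cauchy variable. Put
\begin{equation}\label{pj}
p_j(E):=\mathbb P\big(n_-(1+A(E)+XB(E))\ge j\big),\qquad j\in\N .
\end{equation}
These numbers are the phase shifts divided by $\pi$. Indeed, by Pushnitski's work \cite{Pus98,Pus01}, the numbers $e^{-2\pi ip_j}$ with $0<p_j<1$ are the eigenvalues $\ne1$ of the scattering matrix, and $\xi=\sum_jp_j$.

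Our main result is a complete description of the limit laws.

\begin{theorem}\label{main}
Assume \eqref{ass}.
\begin{enumerate}
\item[(i)] Every exhausting sequence has a subsequence with a limit law.
\item[(ii)] If $(\nu_E)$ is the limit law of an exhausting sequence, then for almost every $E$ the tails $q_j(E):=\nu_E([j,\infty))$ satisfy
\begin{equation}\label{maj}
\sum_{j=1}^kq_j(E)\ge\sum_{j=1}^kp_j(E)\ \ (k\in\N),\qquad
\sum_{j=1}^\infty q_j(E)=\sum_{j=1}^\infty p_j(E)=\xi(E).
\end{equation}
\item[(iii)] Let $d\ge2$ and $L_n\to\infty$. Every measurable family that satisfies \eqref{maj} almost everywhere is the limit law of a sequence of containers on the cubes $\Lambda_{L_n}$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(i) Condition \eqref{maj} is equivalent to
\[
\int\Phi\,d\nu_E\le\mathbb E\,\Phi\big(n_-(1+A(E)+XB(E))\big)\quad\text{for all convex }\Phi .
\]
So the integrand of Pushnitski's formula is itself a limit distribution, and it is the most widely spread one. We call it the \emph{extremal law}. Its tails are $q_j=p_j$.

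(ii) The proof of (iii) explains the criterion. Each scattering channel contributes $0$ or $1$ to $\xi_n$, the latter with probability $p_j$. The container cannot change these probabilities, but it can couple the channels in any way.

(iii) The boundary conditions constructed for part (iii) are nonlocal. We do not know whether Dirichlet conditions on suitable domains suffice for every admissible law.
\end{remarks}

Let $r(E):=\rank B(E)$. This is the multiplicity of the absolutely continuous spectrum of $H_0$ in the smallest reducing subspace that contains the range of $V$. It decides both the question of convergence and the fate of Kirsch's phenomenon for general backgrounds.

\begin{corollary}\label{cor}
Assume \eqref{ass}.
\begin{enumerate}
\item[(i)] For every exhausting sequence, $\xi_n\to\xi$ in $L^1$ on bounded subsets of $\{r=0\}$.
\item[(ii)] There is a countable set of $g>0$ outside of which the following holds with $gV$ in place of $V$. For every exhausting sequence, $\xi_n(E)$ diverges for almost every $E\in\{r>0\}$.
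\item[(iii)] For almost every $E$ with $r(E)<\infty$, any limit law is carried by $r(E)+1$ consecutive integers.
\item[(iv)] Let $d\ge2$ and $L_n\to\infty$. There are containers on $\Lambda_{L_n}$ with $\limsup_n\xi_n(E)=\infty$ for almost every $E\in\{r=\infty\}$. There are others for which the measure of $\{E\in I:|\xi_n(E)-\xi(E)|\ge1\}$ tends to zero for every bounded interval $I$.
\end{enumerate}
\end{corollary}

We next identify the law that Dirichlet cubes select. Let $V_0$ be bounded with compact support. For $c\in(0,1)^d$, let $\xi_L^c$ be the SSF for Dirichlet conditions on $L\big((0,1)^d-c\big)$. Let $G$ be the indicator function of a centered ball that contains the supports of $V_0$ and $V$, and write
\[
G(-\Delta-E-i0)^{-1}G=A^0(E)+iB^0(E),\qquad E>0 .
\]
For a compact self-adjoint $K$ such that $1+KV_0$ and $1+K(V_0+V)$ are invertible, put
\[
\Xi(K):=n_-\big(1+V^{1/2}(1+KV_0)^{-1}KV^{1/2}\big).
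\]
For $\sigma\in\{0,1\}^d$, let $B_\sigma(E)$ be the part of $B^0(E)$ in the space of functions that are even in $x_i$ if $\sigma_i=1$ and odd in $x_i$ if $\sigma_i=0$. Finally, define
\begin{equation}\label{Xq}
X^{(q)}_\sigma(t):=q^{-d}\sum_{v\in(\Z/q\Z)^d}\cot\frac{\pi(|\sigma+2v|^2-t)}{q},\qquad q\in\N,
\end{equation}
and regard $X^{(q)}=(X^{(q)}_\sigma)_\sigma$ as a random vector by taking $t$ uniform in $[0,q]$.

\begin{theorem}\label{cubes}
Assume \eqref{ass} with $V_0$ bounded and compactly supported. For $E>0$ define $\nu_E$ as follows.
\begin{enumerate}
\item[(a)] If $d\ge2$ and all $c_i$ are irrational, $\nu_E$ is the law of $\Xi\big(A^0(E)+XB^0(E)\big)$.
\item[(b)] If $d\ge3$ and $c=(\frac12,\dots,\frac12)$, then $X^{(Q!)}$ converges in law as $Q\to\infty$ to a vector $(X_\sigma)$ of standard Cauchy variables, and $\nu_E$ is the law of $\Xi\big(A^0(E)+\sum_\sigma X_\sigma B_\sigma(E)\big)$.
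\end{enumerate}
In both cases these variables are defined almost surely, and for every $E>0$ and $k\in\N_0$,
\[
\lim_{R\to\infty}\frac1R\,\big|\{L\le R:\xi^c_L(E)=k\}\big|=\nu_E(\{k\}).
\]
Moreover, $(\nu_E)$ is the limit law on $(0,\infty)$ along every sequence $L_n\to\infty$.
\end{theorem}

\begin{remarks}
(i) For $V_0=0$, the law in (a) is the extremal law. Thus Theorem~\ref{main}(ii) is sharp already for Dirichlet cubes. If $V\ne0$, then $r(E)=\infty$, and this law has unbounded support.

(ii) An arbitrarily weak background can make the support bounded. Take $d=2$ and $V_0=V\ne0$ radial. Then $\Xi(K)$ is the number of eigenvalues of $V^{1/2}KV^{1/2}$ in $(-1,-\frac12)$. The nonzero eigenvalues of $V^{1/2}B^0V^{1/2}$ are $\beta_\ell=\frac\pi2\int_0^\infty V(\rho)J_\ell(\sqrt E\rho)^2\rho\,d\rho$, $\ell\in\Z$, and $\beta_{\ell+1}/\beta_\ell\to0$ as $\ell\to+\infty$. Split $V^{1/2}A^0V^{1/2}$ into an operator of finite rank and one of norm less than $\frac14$. This gives
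\[
\Xi(A^0+tB^0)\le C+\#\{\ell:\tfrac14\le|t|\beta_\ell\le\tfrac54\},
\]
which is bounded in $t$.

(iii) The centered square is not covered. The shell multiplicities are not almost periodic there, and we have not proved joint convergence of the corresponding variables $X_\sigma$.

(iv) The Cauchy law for scalar Herglotz functions at real energies is treated by Aizenman and Warzel \cite{AiWa15}, who also survey its history in mesoscopic physics. We use their device of exponentiating. For a point scatterer on the cubic three-torus, Lutsko \cite{Lut26} approximates the scalar Green function by periodic arithmetic models of the type \eqref{Xq}.
\end{remarks}

\section{Proof of Theorem \ref{main} (i) and (ii)}\label{sec-nec}

Fix an exhausting sequence and put
\[
F_n(z):=V^{1/2}(H^{(n)}-z)^{-1}V^{1/2},\qquad \Sigma_n(\cdot):=V^{1/2}1_{(\cdot)}(H^{(n)})V^{1/2}.
\]
By the Birman--Schwinger principle,
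\begin{equation}\label{BS}
\xi_n(E)=n_-(1+F_n(E))\quad\text{for almost every }E .
\end{equation}
We write $\mathfrak S_p$ for the Schatten classes and $\|\cdot\|_p$ for their norms.

\begin{lemma}\label{compact}
Let $P_N\uparrow1$ be orthogonal projections of finite rank, and let $I$ be a bounded interval. After discarding finitely many $n$:
\begin{enumerate}
\item[(a)] $\sup_n\tr\Sigma_n(I)<\infty$ and $\lim_N\sup_n\tr\big(P_N^\perp\Sigma_n(I)P_N^\perp\big)=0$. The same holds for $H_0$ in place of $H^{(n)}$.
\item[(b)] $F_n(z)\to F(z)$ in norm for $z\notin\R$.
\item[(c)] $\|F_n(E)-P_NF_n(E)P_N\|\to0$ in measure on $I$ as $N\to\infty$, uniformly in $n$.
\item[(d)] The functions $\xi_n$ are uniformly integrable on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a ball $\mathbb B$ and functions $\chi_0,\dots,\chi_{d+1}\in C_c^\infty(\mathbb B)$ with $\chi_0=1$ on $\supp V$ and $\chi_{m+1}=1$ on $\supp\chi_m$. We claim that, for $\Omega\supset\mathbb B$ and $u\in D(S_\Omega^*)$,
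\begin{equation}\label{interior}
\|\chi_mu\|_{H^1}\le C\big(\|\chi_{m+1}u\|+\|\chi_{m+1}S_\Omega^*u\|\big),
\end{equation}
with $C$ independent of $\Omega$. Indeed, for $\lambda<\inf\sigma(H_0)$ the operator $R:=(H_0-\lambda)^{-1}$ is bounded from $H^{-1}$ to $H^1$. For $f\in L^2$ we have $\chi_mRf\in D(S_\Omega)$, so
\[
\langle f,\chi_mu\rangle=\langle\chi_mRf,(S_\Omega^*-\lambda)u\rangle-\langle[-\Delta,\chi_m]Rf,u\rangle .
\]
This gives \eqref{interior} by duality.

Let $H$ be $H^{(n)}$ or $H_0$, and put $J_mu:=(\chi_mH^i1_I(H)u)_{0\le i\le m}$. By \eqref{interior}, $J_m=\iota T_mJ_{m+1}$ with $\|T_m\|\le C$. Here $\iota$ is the componentwise embedding $H_0^1(\mathbb B)\to L^2$, which lies in $\mathfrak S_{2d}$. Since $\|J_{d+1}\|\le C$, H\"older's inequality gives $\|J_1\|_2\le C$. Now $V^{1/2}1_I(H)=V^{1/2}\iota T_0J_1$, and $V^{1/2}\iota$ is a fixed compact operator. This proves (a). In the same way,
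\begin{equation}\label{coll}
\lim_{N\to\infty}\sup_H\|P_N^\perp V^{1/2}(H-i)^{-1}\|=0 .
\end{equation}

The compactly supported $u\in D(H_0)$ form a core for $H_0$, and they satisfy $(H^{(n)}-z)^{-1}(H_0-z)u=u$ for large $n$. So the resolvents, extended by zero, converge strongly. With \eqref{coll} this gives (b).

Let $I'$ be the $1$-neighborhood of $I$. For $E\in I$ write
\[
F_n(E)=\int_{I'}\frac{\Sigma_n(ds)}{s-E}+R_n(E).
\]
By \eqref{coll}, $\|P_N^\perp R_n(E)\|\to0$ uniformly in $n$ and $E$. By (a) and the Cauchy--Schwarz inequality, the $\mathfrak S_2$-variation of $P_N^\perp\Sigma_n$ on $I'$ tends to zero uniformly in $n$. The weak type bound \eqref{weak} now gives (c).

If $N$ is so large that $\|P_N^\perp R_n(E)\|\le\frac12$, then
\[
\xi_n(E)\le\rank P_N+n_-\Big(1+2\int_{I'}\frac{P_N^\perp\Sigma_n(ds)P_N^\perp}{s-E}\Big).
\]
The last term is the SSF of a pair of finite matrices whose difference is non-negative and has trace $2\tr(P_N^\perp\Sigma_n(I')P_N^\perp)$. Its integral equals this trace. So (d) follows from (a).
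\end{proof}

Part (i) of the theorem follows from weak-$*$ compactness of the functions $1_{\{\xi_n=k\}}$. By (d), no mass escapes to infinity.

Now let $(\nu_E)$ be the limit law of $(\xi_n)$. By (d), $\xi_n$ converges weakly in $L^1_{\rm loc}$ to $\sum_jq_j$. We use the \emph{total phase}
\begin{equation}\label{ph}
\ph(M):=\mathbb E\,n_-(\Re M+X\Im M).
\end{equation}
Abbreviating $F=F(E+i0)$, we have $\ph(1+F)=\sum_jp_j$.

Let $W:\C^l\to L^2(\R^d)$ be an isometry with $l\le k$. Then
\[
n_-\big(W^*(1+F_n(E))W\big)\le\min\{\xi_n(E),k\}.
\]
Pass to weak-$*$ limits, using Lemma~\ref{compact}(b) and Lemma~\ref{matrix} on the left. We obtain
\[
\ph\big(W^*(1+F)W\big)\le q_1+\dots+q_k
\]
almost everywhere, simultaneously for all $W$ in a countable dense set. The left side is lower semicontinuous in $W$ by Fatou's lemma, so the bound holds for all $W$. Lemma~\ref{channels}(c) now gives the inequalities in \eqref{maj}. In particular $\sum_jq_j\ge\sum_jp_j$.

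For the reverse inequality, let $0<\eta<\frac12$, and let $W_N$ be an isometry onto the range of $P_N$. Wherever $\|F_n-P_NF_nP_N\|\le\eta$, we have
\[
\xi_n\le n_-\big(W_N^*(1-\eta+F_n)W_N\big).
\]
By (c) and (d), the remaining energies in $I$ contribute at most $o(1)$ to the integral of $\xi_n$ as $N\to\infty$, uniformly in $n$. Compression does not increase $\ph$. So Lemma~\ref{matrix} gives, for every Borel set $Y\subset I$,
\[
\int_Y\sum_jq_j\,dE\le\int_Y\ph(1-\eta+F)\,dE .
\]
Hence $\sum_jq_j\le\ph(1-\eta+F)$ almost everywhere. Let $\eta\downarrow0$ along a sequence and use \eqref{cont}. This gives $\sum_jq_j=\sum_jp_j$.

By taking subsequences, we have shown that
\begin{equation}\label{mean}
\xi_n\to\ph(1+F)\quad\text{weakly in }L^1_{\rm loc}
\end{equation}
for every exhausting sequence. Theorem~\ref{hm} identifies the limit as $\xi$. This proves (ii).

We record one consequence for the next section.

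\begin{lemma}\label{stable}
If $\widetilde F_n(E)$ are compact and self-adjoint and $\|F_n-\widetilde F_n\|\to0$ locally in measure, then $n_-(1+\widetilde F_n)-\xi_n\to0$ locally in measure.
\end{lemma}

\begin{proof}
Where the norm is at most $\eta$, both integers lie between $n_-(1+\eta+F_n)$ and $n_-(1-\eta+F_n)$. These are the SSFs for the perturbations $V/(1\pm\eta)$. By \eqref{mean}, the integral over $I$ of their difference tends to $\int_I[\ph(1-\eta+F)-\ph(1+\eta+F)]\,dE$. This vanishes as $\eta\downarrow0$ by \eqref{cont}, the integrand being dominated by the SSF of $2V$.
\end{proof}

\section{Proof of Theorem \ref{main} (iii)}

The idea is to replace the continuous spectrum in each scattering channel by a fine periodic array of eigenvalues. We first show that eigenfunctions can be prescribed, and then choose the arrays. Throughout, $d\ge2$, $\Lambda$ is a cube containing the ball $\mathbb B$ above, $S:=S_\Lambda$, $H_D$ is the Dirichlet extension, and $\cN_E:=\ker(S^*-E)$. If $\phi\in\cN_{E'}$ is orthogonal to $\ker(H_D-E)$, then
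\begin{equation}\label{move}
\phi^E:=\phi+(E-E')(H_D-E)^{-1}\phi\in\cN_E .
\end{equation}

The following lemma is in the spirit of the inverse spectral theory of extensions \cite{ABN98}.

\begin{lemma}\label{extend}
Let $E_a\in\R$ and $\phi_a\in\cN_{E_a}$, $a=1,\dots,m$, with $\|\sum_a\pr{\phi_a}\|<1$. For every $\delta>0$ there are a container $H$ on $\Lambda$ and orthonormal $\psi_a$ such that $H\psi_a=E_a\psi_a$ and $\|V^{1/2}(\psi_a-\phi_a)\|\le\delta$.
\end{lemma}

\begin{proof}
Fix $\lambda$ below $\sigma(H_D)$ and below all $E_a$. Solving the Dirichlet problem with smooth boundary data shows that $\dim\cN_\lambda=\infty$; this uses $d\ge2$. Choose an orthonormal sequence $h_k\in\cN_\lambda$ orthogonal to all $\ker(H_D-E_a)$. It tends weakly to zero. So $\|h_k^{E_a}-h_k\|\to0$ by compactness of the resolvent, and $\|V^{1/2}h_k\|\to0$ by \eqref{interior}.

For a Hermitian $m\times m$ matrix $\mathsf c$, put
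\[
\psi_a:=\phi_a+\sum_{b=1}^m\mathsf c_{ba}h_{k+b}^{E_a}\in\cN_{E_a}.
\]
The Gram matrix of the $\psi_a$ is a quadratic polynomial in $\mathsf c$. As $k\to\infty$, its coefficients converge to those of $\Gamma+\mathsf c^2$, where $\Gamma<1$ is the Gram matrix of the $\phi_a$. The map $\mathsf c\mapsto\mathsf c^2$ has invertible derivative at $\mathsf c_0:=(1-\Gamma)^{1/2}$. Hence, for large $k$, some $\mathsf c=\mathsf c_0+o(1)$ makes the $\psi_a$ orthonormal. Then $V^{1/2}(\psi_a-\phi_a)\to0$.

Let $P$ be the orthogonal projection onto $\cN_\lambda$. Since $\langle h_{k+b},\psi_a\rangle\to(\mathsf c_0)_{ba}$, the $P\psi_a$ are linearly independent for large $k$. The vectors
\[
g_a:=(E_a-\lambda)^{-1}\psi_a-(H_D-\lambda)^{-1}\psi_a
\]
lie in $\cN_\lambda$, and the matrix $\langle P\psi_a,g_b\rangle=\langle\psi_a,g_b\rangle$ is Hermitian. So $P\psi_a\mapsto g_a$ is symmetric and extends to a self-adjoint operator $T$ of finite rank on $\cN_\lambda$.

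The operator $\widetilde R:=(H_D-\lambda)^{-1}+TP$ is compact and self-adjoint, with finitely many negative eigenvalues. It satisfies $(S^*-\lambda)\widetilde R=1$, so it is injective. Also $\widetilde R(S-\lambda)u=u$ for $u\in D(S)$, and $\widetilde R\psi_a=(E_a-\lambda)^{-1}\psi_a$. Take $H:=\lambda+\widetilde R^{-1}$.
\end{proof}

\begin{lemma}\label{arrays}
Let $k_0$, $\tau_j$ and $p_j$ be as in Lemma~\ref{channels}. Let $\nu$ be a probability measure on $\N_0$ whose tails majorize $(p_j)$ as in \eqref{maj}, and let $\eps>0$. For all large $N$ there are $1$-periodic positive measures $\omega_1,\dots,\omega_N$, each with mass one and finite support in a period, with the following property. If
\[
m_j(x):=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\omega_j(dy)}{y-x}
\]
and $x$ is uniform in $[0,1]$, then the law of $k_0+\#\{j\le N:m_j(x)<\tau_j\}$ is within $\eps$ of $\nu$ in total variation.
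\end{lemma}

\begin{proof}
Put $\tilde p_j:=\mathbb P(X<\tau_j)$. The sequence $(p_j)$ consists of $k_0$ ones followed by the decreasing rearrangement of $(\tilde p_j)$. So $q_1=\dots=q_{k_0}=1$, and $\tilde q_j:=q_{k_0+j}$ majorizes $(\tilde p_j)$. Let $\mathsf Q_k:=\sum_{j\le k}\tilde q_j$ and $\mathsf P:=\sum_{j\le N}\tilde p_j\le\mathsf Q_N$, and put
\[
q_k':=\min\{\mathsf Q_k,\mathsf P\}-\min\{\mathsf Q_{k-1},\mathsf P\}.
\]
This sequence is non-increasing and vanishes for $k>N$. It majorizes $(\tilde p_1,\dots,\tilde p_N)$, and $\sum_k|q'_k-\tilde q_k|=\sum_{j>N}\tilde p_j$ is small for large $N$.

By Rado's theorem \cite{Rad52}, $(\tilde p_j)_{j\le N}$ is a convex combination of permutations of $(q'_j)_{j\le N}$. Cut $[0,1)$ into intervals whose lengths are the weights of this combination. In each of them place a rescaled copy of the sets $[0,q_j')$, permuted accordingly. This yields finite unions of intervals $Y_1,\dots,Y_N$ such that $|Y_j|=\tilde p_j$ and $\sum_j1_{Y_j}$ has tails $q'_k$.

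It remains to arrange that $\{m_j<\tau_j\}=Y_j$ up to a null set. If $\tilde p_j=0$, then $\tau_j=-\infty$ and any $\omega_j$ will do. Otherwise write $Y_j$ as a union of arcs $(\alpha_l,\beta_l)$ of $\R/\Z$ with disjoint closures, and set
\[
m_j(z):=\tau_j+\frac1{\sin\pi\tilde p_j}\prod_l\frac{\sin\pi(z-\beta_l)}{\sin\pi(z-\alpha_l)} .
\]
The $l$-th factor is negative exactly on the $l$-th arc, so $\{m_j<\tau_j\}=Y_j$. Since $\tau_j=-\cot\pi\tilde p_j$, we have $m_j(i\infty)=i$. Partial fractions therefore give $m_j(z)=\sum_lw_l\cot\pi(\alpha_l-z)$, with $w_l>0$ and $\sum_lw_l=1$. Take $\omega_j:=\sum_l\sum_{k\in\Z}w_l\delta_{\alpha_l+k}$.
\end{proof}

Now let $(\nu_E)$ satisfy \eqref{maj}. Fix a large $n$, and put $\Lambda:=\Lambda_{L_n}$ and $I:=[-n,n]$. Let $0<\eps<1$. Constants in $O(\eps)$ may depend on $n$, and variations of measures are taken in trace norm.

\emph{Step 1: local models.} The measure $\Sigma(Y):=1_\Lambda1_{Y\cap I}(H_0)1_\Lambda$ takes values in the trace class of $L^2(\Lambda)$, by Lemma~\ref{compact}(a) with $V=1_\Lambda$. Write $\Sigma=\varrho\,\tr\Sigma$. For $u\in D(S)$ the spectral theorem gives $\int_Y\varrho(E)(S-E)u\,\tr\Sigma(dE)=0$ for all $Y$. Using countably many $u$, we see that $\varrho(E)$ has range in $\cN_E$ for $\tr\Sigma$-almost every $E$. The same holds Lebesgue-almost everywhere for the Lebesgue density $\rho(E)$ of $\Sigma$, and $B(E)=\pi V^{1/2}\rho(E)V^{1/2}$ on $I$.

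For almost every $E_0\in I$, apply Lemma~\ref{channels} with $A=A(E_0)$ and $Z=V^{1/2}(\pi\rho(E_0))^{1/2}$. The vectors $\phi_j:=(\pi\rho(E_0))^{1/2}e_j\in\cN_{E_0}$ satisfy
\[
\pi\rho(E_0)=\sum_j\pr{\phi_j},\qquad b_j=V^{1/2}\phi_j .
\]
Apply Lemma~\ref{arrays} to $\nu_{E_0}$, with $N$ so large that $\sum_{j>N}\|\phi_j\|^2\le\eps$ and $\tau_j<0$ for $j>N$. For $h>0$ put
\begin{equation}\label{model}
\widetilde F(E):=A(E_0)+\sum_{j\le N}m_j(E/h)\pr{b_j}.
\end{equation}
By Lemma~\ref{channels}(a), $n_-(1+\widetilde F(E))$ is $h$-periodic, and its law over a period is within $\eps$ of $\nu_{E_0}$.

For almost every $E_0$, all sufficiently short intervals $J\ni E_0$ have the following properties. The first three follow from Lebesgue's differentiation theorem, and the last from \eqref{move} for $E_0\notin\sigma(H_D)$.
\begin{itemize}
\item The variation of $\Sigma-\rho(E_0)\,dE$ on $J$ is at most $\eps|J|$.
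\item $\|A(E)-A(E_0)\|\le\eps$ outside a subset of $J$ of measure $\eps|J|$.
\item $\int_J\|\nu_E-\nu_{E_0}\|\,dE\le\eps|J|$.
\item $\sum_{j\le N}\sup_{E\in J}\big\|\,\pr{\phi_j^E}-\pr{\phi_j}\,\big\|_1\le\eps$.
\end{itemize}
By Vitali's covering theorem, finitely many disjoint closed intervals $J\subset I$ of this kind, with $|J|\le\eps$, cover $I$ up to measure $\eps$. Each carries its own data $E_0,N,\phi_j,\omega_j$. Define $\widetilde F$ by \eqref{model} on each $J$, and as zero elsewhere.

\emph{Step 2: the container.} Let $\Sigma^\flat$ equal $\frac1\pi\sum_{j\le N}\pr{\phi_j}\,dE$ on each $J$, and $\Sigma$ on the rest of $I$. The variation of $\Sigma^\flat-\Sigma$ is $O(\eps)$.

We discretize $\Sigma^\flat$ as follows. On $J$, replace $dE$ in the $j$-th term by $h\,\omega_j(dE/h)$. On the rest of $I$, replace $\Sigma$ by finite sums of atoms $\pr\phi\,\delta_E$ with $\phi\in\cN_E$ and $E$ in that set, chosen to converge weakly to $\Sigma$ as $h\to0$. Such sums are obtained by approximating $\varrho$ by simple functions on sets of small diameter and truncating the rank. Call the result $\Sigma^h$. Then $\int f\,d\Sigma^h\to\int f\,d\Sigma^\flat$ in trace norm for every continuous $f$.

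By the partial fraction series of the cotangent,
\[
\frac1\pi\int_J\frac{h\,\omega_j(ds/h)}{s-E}=m_j(E/h)+\frac1\pi\,\mathrm{p.v.}\!\int_J\frac{ds}{s-E}+o(1)
\]
as $h\to0$, locally uniformly in the interior of $J$. In the same sense, therefore,
\begin{equation}\label{disc}
\int\frac{\Sigma^h(ds)}{s-E}=\Re\int\frac{\Sigma^\flat(ds)}{s-E-i0}+\sum_{j\le N}m_j(E/h)\pr{\phi_j}+o(1).
\end{equation}

In each atom of $\Sigma^h$ at a point $E\in J$, replace $\phi_j$ by $\phi_j^E$. For small $h$, the total mass of the resulting measure has operator norm at most $1+O(\eps)$, because $\Sigma(I)\le1$. Multiply the measure by a factor $1-O(\eps)$ that makes this norm less than one. These two changes have variation $O(\eps)$. Lemma~\ref{extend} now applies to the atoms. It provides a container $H^{(n)}$ with orthonormal eigenfunctions $\psi_a$, and we take $\delta$ so small that the further change in variation, after multiplication by $V^{1/2}$ on both sides, is at most $\eps$. Put
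\[
F_n'(z):=\sum_a\frac{\pr{V^{1/2}\psi_a}}{E_a-z}.
\]

By \eqref{weak}, a change of small variation has a Cauchy transform that is small in measure. The part of $F(z)$ due to the spectrum outside $I$ has norm at most $\|V\|_\infty/(n-|z|)$. Multiply \eqref{disc} by $V^{1/2}$ on both sides. Choose first $\eps$ and then $h$ small enough, depending on $n$, and write $\widetilde F_n$ for $\widetilde F$. We obtain
\begin{equation}\label{goal}
F_n'(i)\to F(i)\ \text{ in norm},\qquad\|F'_n-\widetilde F_n\|\to0\ \text{ locally in measure},
\end{equation}
and the functions $n_-(1+\widetilde F_n)$ have the limit law $(\nu_E)$.

\emph{Step 3: the other eigenfunctions.} The function $F_n'':=F_n-F_n'$ is the Cauchy transform of a measure $\Sigma_n''$ with $0\le\Sigma_n''\le\Sigma_n$. By \eqref{goal} and Lemma~\ref{compact}(b), $\|F_n''(i)\|\to0$. Let $I_0$ be a bounded interval and $I_0'$ its $1$-neighborhood. For $E\in I_0$,
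\[
\Big\|F_n''(E)-\int_{I_0'}\frac{\Sigma''_n(ds)}{s-E}\Big\|\le C\|F''_n(i)\|,\qquad
\|\Sigma_n''(I_0')\|\le C\|F''_n(i)\| .
\]
This follows by subtracting $\Re F_n''(i)$ and comparing with $\Im F_n''(i)=\int(1+s^2)^{-1}\Sigma_n''(ds)$. By Lemma~\ref{compact}(a), the second bound improves to $\tr\Sigma_n''(I_0')\to0$. So \eqref{weak} shows that $\|F_n''\|\to0$ locally in measure.

Thus $\|F_n-\widetilde F_n\|\to0$ locally in measure. By Lemma~\ref{stable}, $(\xi_n)$ has the limit law $(\nu_E)$. This completes the proof of Theorem~\ref{main}.

\section{Proof of Corollary \ref{cor}}

If $r(E)<\infty$, Lemma~\ref{channels} gives $p_j=1$ for $j\le k_0$ and $p_j=0$ for $j>k_0+r(E)$. By \eqref{maj}, the same holds for the $q_j$. This proves (iii).

On $\{r=0\}$ it follows that every limit law is $\delta_{\xi(E)}$. Applying \eqref{law} to bounded parts of $\{r=0,\ \xi=k\}$ gives convergence in measure. With Theorem~\ref{main}(i) and Lemma~\ref{compact}(d), this proves (i).

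For (ii), note that the SSF of $gV$ equals $\ph(g^{-1}+F)$ almost everywhere. We claim that $a\mapsto\ph(a+F)$ is strictly decreasing on $(0,\infty)$ if $B\ne0$. The meromorphic function $a\mapsto B^{1/2}(a+A)^{-1}B^{1/2}$ is nonzero for large $a$. So any interval $(a_1,a_2)\subset(0,\infty)$ contains a point $a$ where it is finite and nonzero. Then $-a$ is an eigenvalue of $A+tB$ for some real $t$. For all nearby $t$ there is an eigenvalue in $(-a_2,-a_1)$, which proves the claim.

For fixed $k\in\N_0$, the sets $\{r>0,\ \ph(g^{-1}+F)=k\}$ are thus disjoint for different $g$. Only countably many of them have positive measure. For every $g$ outside a countable set, the SSF is therefore non-integer almost everywhere on $\{r>0\}$. If $\xi_n$ converged on a subset of positive measure, then by uniform integrability and \eqref{mean} the integer-valued limit would equal this SSF. This proves (ii).

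For (iv), apply Theorem~\ref{main}(iii) to the extremal law. By Lemma~\ref{channels}(b), it has unbounded support on $\{r=\infty\}$. On a set where $\sup_n\xi_n\le k$, a limit law is carried by $[0,k]$. So such a set meets $\{r=\infty\}$ in a null set. For the second claim, use the law with mean $\xi(E)$ on $\{\lfloor\xi(E)\rfloor,\lceil\xi(E)\rceil\}$. Its tails have partial sums $\min\{k,\xi(E)\}$, so it satisfies \eqref{maj}.

\section{Proof of Theorem \ref{cubes}}

We show that the finite-volume resolvent is asymptotically equal to $A^0$ plus scalar multiples of $B^0$ or of the $B_\sigma$. This requires an equidistribution result, with which we begin.

Write $e(x):=e^{2\pi ix}$. For $m\in\Z^d$ put $\omega_m:=m/|m|$ and $y_m:=(m_ic_i)_i\in\R^d/\Z^d$. The closure $\T_c$ of the set of $y_m$ is the whole torus in case (a), and $\{0,\frac12\}^d$ in case (b). Let $f$ be a continuous function on $\mathbb S^{d-1}\times\T_c$ with values in a Hilbert space, and let $\langle f\rangle$ be its mean. Define sequences $S[f]$ and a seminorm on sequences by
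\[
S_n[f]:=\frac{2\,n^{1-d/2}}{|\mathbb S^{d-1}|}\sum_{|m|^2=n}f(\omega_m,y_m),\qquad
\|a\|_*:=\limsup_{T\to\infty}\frac1T\sum_{n\le T}\|a_n\| .
\]
Counting lattice points in balls shows that $w:=S[1]$ has mean value one. Hence $\|S[f]\|_*\le\sup\|f\|$.

In case (b), let $1_\sigma$ be the indicator function of $\{y=\sigma/2\}$, and put $w_\sigma:=S[2^d1_\sigma]$. Let $w_\sigma^{(q)}(n)$ be $q$ times the relative density of $\{m:|m|^2\equiv n\bmod q\}$ in $\sigma+2\Z^d$.

\begin{lemma}\label{arith}
In case (a), $\|S[f]-\langle f\rangle w\|_*=0$. In case (b), $\|S[f]-\sum_\sigma\langle f1_\sigma\rangle w_\sigma\|_*=0$, and $\|w_\sigma-w_\sigma^{(Q!)}\|_*\to0$ as $Q\to\infty$.
\end{lemma}

\begin{proof}
By density and linearity, we may take $f=\varphi(\omega)e(l\cdot y)$ with $\varphi$ smooth and scalar and $l\in\Z^d$. Then $e(l\cdot y_m)=e(b\cdot m)$ with $b:=(l_ic_i)_i$. In case (a), $b\notin\Q^d$ unless $l=0$.

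\emph{The case $d\ge3$.} We use the circle method in mean square. For rational $\alpha$, let $\gamma_b(\alpha)$ be the mean value of $e(\alpha|m|^2+b\cdot m)$ over $\Z^d$. It vanishes if $b\notin\Q^d$. For $q=Q!$ put $u_b^{(q)}(n):=\sum_{p=0}^{q-1}\gamma_b(p/q)e(-pn/q)$. We prove that
\begin{equation}\label{circle}
\|S[f]-\langle\varphi\rangle u_b^{(q)}\|_*\le CQ^{-1/2}.
\end{equation}
This implies the lemma. Indeed, comparison with $\varphi=1$ gives $\|S[f]-\langle\varphi\rangle S[e(l\cdot y)]\|_*=0$. In case (a), $u_b^{(q)}=0$ for $l\ne0$. In case (b), $u_b^{(q)}=2^{-d}\sum_\sigma e(b\cdot\sigma)w_\sigma^{(q)}$.

Take $\psi\in C_c^\infty(0,\infty)$ with $\psi=1$ on $[\frac12,1]$. Put
\[
a_n:=\psi(n/T)S_n[f],\qquad a_n':=\psi(n/T)\langle\varphi\rangle u_b^{(q)}(n),\qquad N:=\sqrt T .
\]
Then $\hat a(\alpha):=\sum_na_ne(\alpha n)=T^{1-d/2}\Theta(\alpha)$, where
\[
\Theta(\alpha)=\sum_mg(m/N)e(\alpha|m|^2+b\cdot m),\qquad
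g(x)=\frac{2|x|^{2-d}}{|\mathbb S^{d-1}|}\psi(|x|^2)\varphi(x/|x|).
\]
By Dirichlet's theorem, $\alpha=p/r+\theta$ with $(p,r)=1$, $r\le N$ and $|\theta|\le1/(rN)$. Weyl differencing and summation by parts give
\[
|\Theta(\alpha)|^2\le CN^d\Big(\sum_{|h|\le CN}\big(1+N\operatorname{dist}(\alpha h,\Z)\big)^{-2}\Big)^d .
\]
The planar lattice $\{(h/N,N(\alpha h-k)):h,k\in\Z\}$ has covolume one. It contains the primitive vector $(r/N,Nr\theta)$, whose length $\ell\le\sqrt2$ is comparable to $r(1+T|\theta|)/N$. Its points lie on parallel lines at mutual distance $1/\ell$, with spacing $\ell$ along each line. So a unit square contains at most $C/\ell$ of them, and the inner sum is at most $C/\ell$. We obtain
\begin{equation}\label{weyl}
|\hat a(\alpha)|^2\le CT^2\big(r(1+T|\theta|)\big)^{-d}.
\end{equation}

Fix $U>0$. For $0\le p<q$ and $|u|\le U$, both $T^{-1}\hat a(p/q+u/T)$ and $T^{-1}\hat a'(p/q+u/T)$ converge boundedly to
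\[
\gamma_b(p/q)\langle\varphi\rangle\int\psi(s)e(us)\,ds
\]
as $T\to\infty$, being Riemann sums with almost periodic weights. Outside these arcs we have $r>Q$ or $|\theta|>U/T$. There \eqref{weyl} and $d\ge3$ give $T^{-1}\int|\hat a|^2\le C/Q+C/U$. By Poisson summation, $T^{-1}\int|\hat a'|^2$ over the same set tends to zero as $U\to\infty$, uniformly for large $T$. Parseval's identity now yields
\[
\limsup_{T\to\infty}T^{-1}\sum_n|a_n-a_n'|^2\le C/Q .
\]
The Cauchy--Schwarz inequality and summation over dyadic ranges prove \eqref{circle}.

\emph{The case $d=2$.} Identify $\Z^2$ with $\Z[i]$ and take $\varphi(\omega)=\omega^j$. We must show that $\|S[f]\|_*=0$ if $(j,l)\ne(0,0)$. For $l=0$ this is known \cite{ErHa99}; the following argument covers both cases.

For each prime $p\equiv1\bmod4$ fix a factorization $p=\varpi\bar\varpi$ with $0<\arg\varpi<\pi/4$. If $l=0$, we may assume that $4\mid j$, since the shell sums vanish otherwise. In that case we keep only the primes with $|1+(\varpi/\bar\varpi)^j|\le1$. Their reciprocals still have a divergent sum, by Hecke's equidistribution theorem for $\arg\varpi$ \cite{Hec20}.

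Given $k$ and $\eps$, choose disjoint finite sets $\mathcal P_1,\dots,\mathcal P_k$ of these primes. Let $\mathcal M$ be the set of $m$ such that each $\mathcal P_i$ contains a prime that divides $|m|^2$ exactly once. This is a union of shells, and also of residue classes modulo $\prod p^2$. A given $p$ divides $|m|^2$ exactly once with density $2p^{-1}(1-p^{-1})^2$. By the Chinese remainder theorem, we can therefore arrange that $\mathcal M$ has density at least $1-\eps$.

For $m\in\mathcal M$, take the least such prime in $\mathcal P_i$, and let $\varpi_i$ be that one of its two factors which divides $m$. For $D\subset\{1,\dots,k\}$ put $\rho_D:=\prod_{i\in D}\bar\varpi_i/\varpi_i$. The map $m\mapsto\rho_Dm$ is an involution of each shell in $\mathcal M$. So in the sums over these shells we may replace the summand by
\[
\tilde f(m):=2^{-k}\omega_m^j\sum_D\rho_D^j\,e\big((\bar\rho_Db)\cdot m\big).
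\]
If $l=0$, then $|\tilde f|\le2^{-k}$. If $l\ne0$, the $\rho_D$ are distinct elements of $\Q(i)$ that are constant on each residue class, and $(\bar\rho_D-\bar\rho_{D'})b\notin\Q(i)$ for $D\ne D'$. The $2^k$ terms are then orthogonal in the mean, and $|\tilde f|^2$ has mean at most $2^{-k}$. In both cases $\|S[f]\|_*\le\eps+2^{-k/2}$, which proves the claim.
\end{proof}

\emph{Step 1: reduction of the resolvent.} Let $\Delta_L$ be the Dirichlet Laplacian on $L((0,1)^d-c)$, and put $K_L(E):=G(-\Delta_L-E)^{-1}G$. By \eqref{BS} and the resolvent identity, $\xi^c_L(E)=\Xi(K_L(E))$ outside the spectra of the three operators involved. Let $\Gamma(k,y):=\pr\gamma$, where $\gamma(x):=G(x)\prod_i\sin(k_ix_i+\pi y_i)$. The eigenfunction expansion reads
\[
K_L(E)=L^{-d}\sum_{m\in\Z^d}\frac{\Gamma(\pi m/L,y_m)}{\pi^2|m|^2/L^2-E}.
\]
In both cases (a) and (b), the mean of $\Gamma(k,y)$ over $y\in\T_c$ has the integral kernel $2^{-d}G(x)G(x')\prod_i\cos k_i(x_i-x_i')$.

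Put $t:=EL^2/\pi^2$, and let $E$ range over a compact interval $J\subset(0,\infty)$. Take $\beta\in C_c^\infty(\frac12,\frac32)$, even about $1$ and equal to one near $1$. With $u:=|m|^2/t$, we have $\pi m/L=\sqrt{Eu}\,\omega_m$. Split the numerator as
\[
(1-\beta(u))\Gamma+\beta(u)\big[\Gamma-u^{1-d/2}\Gamma(\sqrt E\omega_m,y_m)\big]+\beta(u)u^{1-d/2}\Gamma(\sqrt E\omega_m,y_m).
\]
The first term gives $Gg(-\Delta_L/E)G/E$ with $g(u)=(1-\beta(u))/(u-1)\in C_0(\R)$. It converges in norm to its infinite-volume analogue, by Lemma~\ref{compact}(b) and the Stone--Weierstrass theorem. The second term gives a Riemann sum of a continuous, compactly supported function, and the $y_m$ are equidistributed in $\T_c$. Both limits are uniform in $E\in J$. In infinite volume the third term has principal value zero, since $dk=\frac12E^{d/2}u^{d/2-1}du\,d\omega$ and $\beta$ is even about $1$. So the first two terms together converge to $A^0(E)$.

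Define
\[
\cH_ta:=\frac1\pi\sum_n\frac{\beta(n/t)a_n}{n-t},\qquad
\Gamma_E(\omega,y):=\tfrac12\pi^{1-d}|\mathbb S^{d-1}|E^{d/2-1}\Gamma(\sqrt E\omega,y).
\]
The third term contributes exactly $\cH_tS[\Gamma_E]$. Moreover $\langle\Gamma_E\rangle=B^0(E)$, and $\langle\Gamma_E1_\sigma\rangle=B_\sigma(E)$ in case (b).

Let $t=Ts$, with $s$ uniform in $[1,2]$. For $n\le3T$ we have $|\beta(n/t)-1|/|n-t|\le C/T$. So \eqref{weak} gives, for Hilbert-space-valued sequences,
\begin{equation}\label{weakd}
\limsup_{T\to\infty}\mathbb P\big(\|\cH_{Ts}a\|>\eta\big)\le C\|a\|_*/\eta .
\end{equation}
Apply this and Lemma~\ref{arith} to $E\mapsto\Gamma_E$, viewed as a function with values in the Sobolev space $H^1(J;\mathfrak S_2)$. With $L=\pi\sqrt{t/E}$, we obtain in case (b)
\begin{equation}\label{reduce}
\sup_{E\in J}\Big\|K_L(E)-A^0(E)-\sum_\sigma(\cH_tw_\sigma)B_\sigma(E)\Big\|\to0\quad\text{in probability}.
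\end{equation}
In case (a) the same holds with the sum replaced by $(\cH_tw)B^0(E)$.

\emph{Step 2: the law of the coefficients.} In case (a), let
\[
h_T(z):=\frac1{\pi T}\sum_{n\le4T}\frac{w_n}{n/T-z}.
\]
Since $w$ has mean one, $h_T(z)\to h(z):=\frac1\pi\int_0^4(u-z)^{-1}du$ for $\Im z>0$. For the same reason, $\cH_{Ts}w-h_T(s)\to-\Re h(s+i0)$ uniformly on $[1,2]$. For $a>0$ the functions $e^{iah_T}$ are analytic and bounded by one in the upper half-plane. Their boundary values therefore converge weak-$*$ to those of $e^{iah}$. Since $\Im h(s+i0)=1$, we get $e^{ia\cH_{Ts}w}\to e^{-a}$ weak-$*$ on $[1,2]$. Thus $(s,\cH_{Ts}w)$ converges in law to $(s,X)$, with $X$ independent of $s$.

In case (b), the cotangent series and the symmetry of $\beta$ give $\cH_tw_\sigma^{(q)}-X_\sigma^{(q)}(t)\to0$ as $t\to\infty$. As $X^{(q)}$ is periodic, $(s,(\cH_{Ts}w^{(q)}_\sigma)_\sigma)$ converges in law to an independent pair $(s,X^{(q)})$. By Lemma~\ref{arith} and \eqref{weakd}, $\cH_{Ts}w_\sigma^{(Q!)}$ approximates $\cH_{Ts}w_\sigma$ in probability when first $T$ and then $Q$ tend to infinity. Hence the laws of $X^{(Q!)}$ form a Cauchy sequence in the Prokhorov metric. If $(X_\sigma)$ denotes their limit, then $(s,(\cH_{Ts}w_\sigma)_\sigma)$ converges in law to an independent pair $(s,(X_\sigma))$.

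As a function of $\zeta=e(t/q)$, each $X^{(q)}_\sigma$ is a convex combination of functions $i(\zeta_0+\zeta)/(\zeta_0-\zeta)$ with $|\zeta_0|=1$. It maps the unit disc to the upper half-plane and $0$ to $i$, and it is real on the circle. So it is a standard Cauchy variable, and so is $X_\sigma$.

\emph{Step 3: continuity of $\Xi$.} The function $\Xi$ is locally constant on its open domain. We check that the limiting operator lies in this domain almost surely. Fix $E>0$, and let $U$ be $V_0$ or $V_0+V$. The operator $M:=1+(A^0+iB^0)U$ is invertible, because there are no positive eigenvalues or resonances for bounded potentials of compact support \cite{Yaf10}. The operator $1+(A^0+\sum_\sigma x_\sigma B_\sigma)U$ is invertible if and only if
\[
D(x):=\det\Big(1+\sum_\sigma(x_\sigma-i)B_\sigma UM^{-1}\Big)\ne0 .
\]
The function $D$ is entire and $D(i,\dots,i)=1$. Restricting to equal $x_\sigma$ settles case (a), since the zeros are then isolated.

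In case (b), the singular values of $B^0$ decay faster than any power, as its kernel is smooth on the ball. Hence $\log|D(x)|\le C(1+|x|)^{1/2}$. The function $\zeta\mapsto\log|D(X^{(q)})|$ is subharmonic in the disc and vanishes at $0$. The bound just given provides an integrable radial majorant. So $\mathbb E\log|D(X^{(q)})|\ge0$. Since the marginals are Cauchy, $\mathbb E\log_+|D(X^{(q)})|\le C$ uniformly in $q$. It follows that
\[
\mathbb P\big(|D(X^{(q)})|<\eps\big)\le C/|\log\eps| .
\]
This bound passes to the limit, so $D((X_\sigma))\ne0$ almost surely.

\emph{Step 4: conclusion.} Combine \eqref{reduce} with Steps 2 and 3 and the continuous mapping theorem. For fixed $E$ and $L=\pi\sqrt{Ts/E}$, the pair $(s,\xi^c_L(E))$ converges in law, and its second component is asymptotically independent of $s$ with law $\nu_E$. Changing variables from $s$ to $L$ and summing over the ranges $T\le t\le2T$ gives the first assertion.

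For the second, fix $E_1>0$ and take $E=E_1s$ and $T=E_1L^2/\pi^2$. The operators $A^0(E)$ and $B_\sigma(E)$ are norm continuous in $E$. So the same argument proves \eqref{law} for intervals in $[E_1,2E_1]$. This completes the proof of Theorem~\ref{cubes}.

\section{Appendix: Boundary values and phases}

Let $\mu$ be a measure on $\R$ with values in a Hilbert space and finite variation $\|\mu\|$. Its Cauchy transform has boundary values almost everywhere, and
\begin{equation}\label{weak}
\Big|\Big\{E:\Big\|\int\frac{\mu(ds)}{s-E-i0}\Big\|>\eta\Big\}\Big|\le\frac{C\|\mu\|}\eta .
\end{equation}
This is the vector-valued weak type inequality for the Hilbert transform; see \cite[Ch.~II, \S5]{Ste70}.

By Lemma~\ref{compact}(a), $V^{1/2}1_I(H_0)$ is Hilbert--Schmidt for bounded $I$. So $F(E+i0)$ exists in norm for almost every $E$, and $B(E)/\pi$ is the trace class density of $V^{1/2}1_{(\cdot)}(H_0)V^{1/2}$ \cite[Ch.~6]{Yaf92}. The same applies to $H_1$, and $(1+F(z))^{-1}=1-V^{1/2}(H_1-z)^{-1}V^{1/2}$. Hence $1+F(E+i0)$ is invertible for almost every $E$.

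At such an energy, $1+A+tB$ is invertible for all real $t$ outside a discrete set, by the analytic Fredholm theorem. For $|\eta|\le\frac12$,
\[
n_-(1+\eta+A+tB)\le n_-(\tfrac14+A)+n_-(\tfrac14-|t|B).
\]
The right side is integrable against the Cauchy distribution, because $B$ is of trace class. Dominated convergence gives
\begin{equation}\label{cont}
\lim_{\eta\to0}\ph(1+\eta+F)=\ph(1+F)<\infty .
\end{equation}

\begin{lemma}\label{matrix}
Let $W:\C^l\to L^2(\R^d)$ be an isometry and $a>0$. If $F_n(z)\to F(z)$ for $\Im z>0$, then
\[
n_-\big(W^*(a+F_n(E))W\big)\to\ph\big(W^*(a+F(E+i0))W\big)
\]
weak-$*$ in $L^\infty(\R)$.
\end{lemma}

\begin{proof}
If $M$ is an invertible matrix with $\Im M\ge0$, then $\pi\ph(M)$ is the sum of the arguments, taken in $[0,\pi]$, of its eigenvalues. Both quantities are continuous on this set of matrices, so it suffices to check the case $\Im M>0$. Then $M=Y^*\operatorname{diag}(e^{i\delta_j})Y$ with $Y$ invertible and $0<\delta_j<\pi$, and $\pi\ph(M)=\sum_j\delta_j$ by Sylvester's law of inertia. The sum of the arguments equals $\sum_j\delta_j$ modulo $2\pi$. Deforming $Y$ to the identity shows that the two are equal.

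Let $M(z):=W^*(a+F(z))W$ with $\Im z>0$. If $M(z)v=0$, taking imaginary parts gives $V^{1/2}Wv=0$, and then $v=0$. So $M(z)$ is invertible. Its boundary values are invertible almost everywhere, since $-M(z)^{-1}$ is also a Herglotz function. Thus $\pi\ph(M(z))$ is a bounded continuous branch of $\arg\det M(z)$. It is harmonic, and it is the Poisson integral of $\pi\ph(M(E+i0))$. The same holds for $F_n$, whose boundary values are self-adjoint, so that $\ph=n_-$ there. Pointwise convergence of these uniformly bounded Poisson integrals is the assertion.
\end{proof}

The last lemma separates the scattering channels. Its part (c) is a variational principle for phases, related to the theory of matrix phases under congruence \cite{FuJo01}.

\begin{lemma}\label{channels}
Let $A$ be compact and self-adjoint, and let $B=ZZ^*$ with $Z$ Hilbert--Schmidt. Suppose that $M:=1+A+iB$ is invertible, and define $p_j$ by \eqref{pj}.
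\begin{enumerate}
\item[(a)] There are an orthonormal basis $(e_j)$ of the domain of $Z$, an integer $k_0\ge0$ and numbers $\tau_j\in[-\infty,\infty)$ tending to $-\infty$ with the following property. For $b_j:=Ze_j$ and every bounded real sequence $(t_j)$,
\[
n_-\Big(1+A+\sum_jt_j\pr{b_j}\Big)=k_0+\#\{j:t_j<\tau_j\}.
\]
\item[(b)] The number of finite $\tau_j$ is at most $\rank B$, and it is infinite if $\rank B$ is.
\item[(c)] $p_1+\dots+p_k\le\sup_W\ph(W^*MW)$, where $W$ runs over the isometries defined on $\C^l$ with $l\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a continuous non-decreasing family of operators of the form $1+{}$compact that is invertible except at isolated points. Along such a family, $n_-$ drops by the dimension of the kernel at each exceptional point. This applies to $C_t:=1+A+tB$. Since $n_-(C_0)<\infty$, there is a $t_0$, which may be taken arbitrarily large, such that $C_t$ is invertible for all $t\ge t_0$. For these $t$, $n_-(C_t)$ has a constant value $k_0$.

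Put $C:=C_{t_0}$, and let $(e_j)$ be an eigenbasis of $Z^*C^{-1}Z$ with eigenvalues $\lambda_j$. Then $\langle b_i,C^{-1}b_j\rangle=\lambda_j\delta_{ij}$. So the kernel of $1+A+\sum_jt_j\pr{b_j}$ has dimension $\#\{j:1+(t_j-t_0)\lambda_j=0\}$. By the choice of $t_0$, all $\lambda_j\ge0$. Put $\tau_j:=t_0-1/\lambda_j$. Move $(t_j)$ linearly to a constant sequence above $t_0$ and $\sup_jt_j$, and count the crossings. This proves (a).

The number of positive $\lambda_j$ is at most $\rank B$. If $\rank B=\infty$, then $B$ is positive definite on subspaces of any finite dimension, so $n_-(C_t)\to\infty$ as $t\to-\infty$. This proves (b).

For (c), let $\mathcal V$ be spanned by the vectors $v_j:=C^{-1}b_j$ that belong to the $(k-k_0)_+$ largest positive $\lambda_j$, or to all positive $\lambda_j$ if there are fewer. We have $\langle v_i,Cv_j\rangle=\lambda_j\delta_{ij}$ and $Bv_j=\lambda_jCv_j$. As $C$ is positive definite on $\mathcal V$, there is a subspace $\mathcal V_0$ of dimension $\min\{k,k_0\}$ that is $C$-orthogonal to $\mathcal V$ and on which $C$ is negative definite. It is also $B$-orthogonal to $\mathcal V$.

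Let $t\le t_0$. The form of $C_t$ is negative definite on $\mathcal V_0$. On $\mathcal V$ it is diagonal, with entries $\lambda_j(1+(t-t_0)\lambda_j)$. So its negative index on $\mathcal V_0+\mathcal V$ equals $\min\{k,n_-(C_t)\}$. An isometry $W$ onto this space therefore satisfies
\[
\ph(W^*MW)\ge p_1+\dots+p_k-k\,\mathbb P(X>t_0).
\]
Let $t_0\to\infty$.
\end{proof}

\end{document}
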